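\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\Ran}{Ran}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Dirac equation on a cosmic string]{Sharp dispersive and Strichartz estimates for the Dirac equation on a cosmic string with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirac equation of mass $m\ge0$ around a straight cosmic string with any cone angle and magnetic flux, in $2+1$ and in $3+1$ dimensions. To each self-adjoint boundary condition $\Lambda$, constant along the string, we attach an explicit exponent $q_\Lambda$. The part of the flow which is not bound to the string obeys the $L^{q'}$--$L^q$ decay and Strichartz estimates of Minkowski space exactly when $q<q_\Lambda$. In $2+1$ dimensions this covers all self-adjoint extensions. In $3+1$ dimensions the whole flow obeys these estimates if and only if $\Lambda$ is invariant under boosts along the string and preserves the mass gap.
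\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The gravitational field of a thin straight cosmic string is described by the metric
\[
dt^2-dz^2-dr^2-r^2d\theta^2,\qquad \theta\in\R/2\pi\sigma\Z ,
\]
where the deficit angle $2\pi(1-\sigma)$ is proportional to the mass per unit length \cite{VS}. The string may also carry a magnetic flux. Curvature and magnetic field vanish off the axis $r=0$. Nevertheless the Dirac Hamiltonian need not be essentially self-adjoint, and the dynamics then depends on a boundary condition on the string.

D'Ancona, Yin and Zhang \cite{DYZ} obtained decay and Strichartz estimates for the massless equation in the transverse variables $(r,\theta)$, for two particular boundary conditions. We determine the range of validity of such estimates for all boundary conditions, masses, cone angles and fluxes, and we restore the variable $z$. In the transverse model every boundary condition gives dispersion. In the full spacetime most boundary conditions turn the string into a waveguide, and we classify those which do not.

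\subsection{Dirac operator on the cosmic string}

Fix $\sigma>0$, $\alpha\in\R$ and $m\ge0$. Let $X_2=(0,\infty)\times\R/2\pi\sigma\Z$ with measure $r\,dr\,d\theta$, and $X_3=X_2\times\R_z$. On $X_n$, $n=2,3$, we study $i\partial_tu=\D u$, where
\[
\D=D+\begin{pmatrix}M&0\\0&-M\end{pmatrix},\qquad
D=\begin{pmatrix}0&-(\partial_r+\frac1{2r})+\frac Ar\\ \partial_r+\frac1{2r}+\frac Ar&0\end{pmatrix},\qquad A=i\partial_\theta+\frac\alpha\sigma .
\]
For $n=2$ the two components of $u$ are scalar and $M=m$. For $n=3$ they take values in $\C^2$ and $M=m\tau_1-i\tau_3\partial_z$, where $\tau_j$ are the Pauli matrices. In any small sector, the substitution
\begin{equation}\label{gauge}
u=e^{i\alpha\theta/\sigma}\big(e^{i\theta/2}v_1,\ e^{-i\theta/2}v_2\big)
\end{equation}
turns $\D$ into the flat Dirac operator acting on $v$. The operator of \cite{DYZ} is the case $n=2$, $m=\alpha=0$, $\sigma\le1$. The case $\sigma=1$ is the Aharonov--Bohm operator, with zero flux when $\alpha=\frac12$.

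On the mode $e^{-ik\theta/\sigma}$, $k\in\Z$, the operator $A$ acts as $\kappa_k=(k+\alpha)/\sigma$. We call the mode \emph{singular} if $|\kappa_k|<\frac12$, and \emph{regular} otherwise. Let $N$ be the number of singular modes, $P_0$ the projection onto them, and $P_\perp=I-P_0$. Both projections are bounded on every $L^q$. Put $\V=\C^N$ if $n=2$ and $\V=\C^N\otimes\C^2$ if $n=3$. We identify $P_0f$ with the pair $(f_1,f_2)$ of $\V$-valued functions formed by its Fourier coefficients. Let $\nu$ be the diagonal matrix on $\V$ with entries $\frac12+\kappa_k\in(0,1)$. The boundary value of $f$ is
\[
\bv f=(a,b)=\lim_{r\to0}\,(r^\nu f_1,\ r^{1-\nu}f_2).
\]
A \emph{boundary condition} is a subspace
\begin{equation}\label{Lambda}
\Lambda=\{(a,b)\in\V\oplus\V:\ a\in V,\ P_Vb=\Theta a\},
\end{equation}
where $V\subset\V$ is a subspace, $P_V$ is the orthogonal projection onto it, and $\Theta$ is Hermitian on $V$. The requirement $\bv f\in\Lambda$ defines a self-adjoint operator $\D_\Lambda$, see Section \ref{sec:sa}. For $n=2$ every self-adjoint extension arises in this way. The extension with parameter $\gamma$ in \cite{DYZ} is $\Lambda=\C(\cos\gamma,\sin\gamma)$.

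\subsection{Results}

We use the following notation.
\begin{itemize}
\item With $a_k,b_k$ the components of $a,b$ in the $k$-th mode, and $\max\emptyset=0$,
\begin{gather*}
\delta_1=\max\{\tfrac12+\kappa_k: a_k\not\equiv0\text{ on }\Lambda\},\qquad
\delta_2=\max\{\tfrac12-\kappa_k: b_k\not\equiv0\text{ on }\Lambda\},\\
\delta=\max\{\delta_1,\delta_2\}\in[0,1),\qquad q_\Lambda=2/\delta .
\end{gather*}
Thus $r^{-\delta}$ is the worst singularity allowed by $\Lambda$, and $q_\Lambda=\infty$ if $N=0$.
\item $\zeta$ is the momentum dual to $z$, with $\zeta=0$ if $n=2$, and $\mu=\sqrt{m^2+\zeta^2}$.
\item $\Pi$ is the joint spectral projection of $\D_\Lambda$ and $\zeta$ onto $\{|\D_\Lambda|>\mu\}$. Its kernel consists of the states bound to the string. For $n=2$, $I-\Pi$ is the projection onto at most $N$ eigenfunctions, and $\Pi=I$ if $m=0$.
\item $\Omega=(\D_\Lambda^2-m^2)^{1/2}$ on $\Ran\Pi$, and $\Omega=0$ on $\ker\Pi$.
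\item $\omega(\lambda)=\sqrt{m^2+\lambda^2}$, and the Minkowski decay rate at frequency $\lambda$ is
\[
\E(\lambda,t)=\lambda^n(1+t_1)^{-\frac{n-1}2}(1+t_2)^{-\frac12},\qquad
t_1=\frac{\lambda^2|t|}{\omega(\lambda)},\quad t_2=\frac{m^2t_1}{\omega(\lambda)^2}.
\]
\end{itemize}

\begin{theorem}[Time decay estimates]\label{th:disp}
Let $n\in\{2,3\}$, let $\Lambda$ be any boundary condition, $0\ne\varphi\in C_c^\infty(0,\infty)$, and $U_\lambda(t)=e^{-it\D_\Lambda}\varphi(\Omega/\lambda)$. The following hold with constants independent of $\lambda>0$, $t\in\R$ and $m\ge0$.
\begin{enumerate}
\item[(i)] $\|U_\lambda(t)P_\perp\|_{L^1\to L^\infty}\le C\E(\lambda,t)$.
\item[(ii)] If $2\le q<q_\Lambda$, then $\|U_\lambda(t)\|_{L^{q'}\to L^q}\le C\E(\lambda,t)^{1-2/q}$.
\item[(iii)] If $N\ge1$ and $q\ge q_\Lambda$, then $U_\lambda(t)$ does not map $L^1\cap L^2$ into $L^q$, for any $\lambda$ and $t$.
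\item[(iv)] Let $n=2$, $N\ge1$ and $W_\lambda=\diag\big((1+(\lambda r)^{-\delta_i})^{-1}\big)_{i=1,2}$. Then
\begin{gather*}
\|W_\lambda U_\lambda(t)W_\lambda\|_{L^1\to L^\infty}\le C\E(\lambda,t),\\
\|U_\lambda(t)\|_{L^{q',1}\to L^{q,\infty}}\le C\E(\lambda,t)^{1-2/q}\qquad\text{for }q=q_\Lambda .
\end{gather*}
\end{enumerate}
\end{theorem}

In the setting of \cite{DYZ} we have $q_\Lambda=4$ for every $\gamma$. So the hypothesis $\sin\gamma\cos\gamma=0$ of \cite[Theorem 1.1]{DYZ} can be dropped.

\begin{theorem}[Strichartz estimates]\label{th:stri}
Let $n\in\{2,3\}$ and let $\Lambda$ be any boundary condition. Let $2\le p\le\infty$, $2\le q<\infty$, $s\ge0$ and $\eta=\frac12-\frac1q$. The estimate
\begin{equation}\label{stri}
\|e^{-it\D_\Lambda}\Pi f\|_{L^p(\R;L^q(X_n))}\le C\big\||\D_\Lambda|^s\Pi f\big\|_{L^2(X_n)}
\end{equation}
holds if and only if $q<q_\Lambda$ and
\begin{equation}\label{adm}
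\begin{cases}
\frac2p\le(n-1)\eta,\quad s=n\eta-\frac1p,&\text{if }m=0,\\[2pt]
\frac2p\le n\eta,\quad s\ge\max\{n\eta-\frac1p,\ \eta+\frac1p\},&\text{if }m>0 .
\end{cases}
\end{equation}
\end{theorem}

The conditions \eqref{adm} are those of Minkowski space. For example, if $n=3$ and $m>0$, the endpoint estimate in $L^2_tL^6_x$ with $s=\frac56$ holds exactly when $\delta<\frac13$.

\begin{remark}\label{rem:conj}\rm
Let $n=2$ and $N=1$, with singular eigenvalue $\kappa\ne0$. Then $q_\Lambda=4/(1-2|\kappa|)$ for one extension, and $q_\Lambda=4/(1+2|\kappa|)$ for all the others. For $\sigma=1$ this proves the conjecture at the end of the introduction of \cite{CDYZ1}, that the distinguished extension has the widest range of Strichartz exponents.
\end{remark}

\begin{remark}\rm
For $n=2$ and $m=0$, \cite{DYZ} measures the data by $\|H^{s/2}f\|_{L^2}$, where $H$ is the Friedrichs extension of $D^2$. Since $\D_\Lambda^2\le H$ as forms, the Heinz inequality gives $\||\D_\Lambda|^sf\|_{L^2}\le\|H^{s/2}f\|_{L^2}$ for $0\le s\le1$. So our estimates also hold in that norm.
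\end{remark}

For $n=3$ the kernel of $\Pi$ is either trivial or infinite dimensional, and we must decide which. Boosts along the string act on boundary values through the group generated by $\Sigma(a,b)=(\tau_3a,-\tau_3b)$.

\begin{theorem}[The full flow in $3+1$ dimensions]\label{th:full}
For $n=3$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Pi=I$.
\item[(b)] Estimate \eqref{stri} holds with $\Pi$ omitted, for all $(p,q,s)$ allowed by Theorem \ref{th:stri}.
\item[(c)] There are $p,q\in[2,\infty)$ with $\frac1p+\frac1q\ge\frac12$ such that $e^{-it\D_\Lambda}f\in L^p(\R;L^q)$ for every $f\in L^2$ with bounded spectral support.
\item[(d)] $\Sigma\Lambda=\Lambda$, and $\D_\Lambda$ has no spectrum in $(-m,m)$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Let $m=\alpha=0$, $\sigma\le1$, and impose the condition of \cite{DYZ} on both chiralities: $\Lambda=\{(v\cos\gamma,v\sin\gamma):v\in\C^2\}$. Then (d) holds exactly when $\sin\gamma\cos\gamma=0$. This hypothesis, superfluous in the transverse model, is therefore necessary in the full spacetime. When it fails,
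\[
u=r^{-1/2}\int_{\zeta\sin2\gamma<0}e^{i\zeta(z-t\cos2\gamma)+\zeta r\sin2\gamma}g(\zeta)\,d\zeta\ \binom{v\cos\gamma}{v\sin\gamma},\qquad \tau_3v=v,
\]
is a solution which travels along the string without changing shape.
\end{remark}

The singular component satisfies the wider range of estimates known for radial waves. In the massless transverse model we can describe this range completely, including its boundary.

\begin{theorem}[The singular component]\label{th:sing}
Let $n=2$, $m=0$, $N\ge1$, and let $\Lambda$ be arbitrary. Let $2\le p<\infty$, $2<q<\infty$ and $s=1-\frac1p-\frac2q$. Then
\[
\|e^{-it\D_\Lambda}P_0f\|_{L^p(\R;L^q)}\le C\big\||\D_\Lambda|^sP_0f\big\|_{L^2}
\]
holds if and only if $\frac1p+\frac1q<\frac12$ and $q<q_\Lambda$. With $L^{q,\infty}$ in place of $L^q$, it holds if and only if $\frac1p+\frac1q<\frac12$ and $q\le q_\Lambda$.
\end{theorem}

We do not treat Strichartz estimates with $q=\infty$ or with weights, nor boundary conditions which vary along the string.

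\subsection{The relation to previous results}

Besides \cite{DYZ}, the closest works are those of Cacciafesta, D'Ancona, Yin and Zhang on the planar Aharonov--Bohm field, for $m=0$ \cite{CDYZ1} and for $m>0$ \cite{CDYZ2}. They treat $n=2$, $\sigma=1$ and one extension for each flux. The splitting into $P_0$ and $P_\perp$, the weight $W_\lambda$ and the obstruction caused by Bessel functions of negative order come from these three papers. The Strichartz estimates for the full flow in \cite{CDYZ2} exclude half-integer flux and the line $\frac1p+\frac1q=\frac12$; both are covered here. Estimates with $L^2$ norm in the angle are proved in \cite{CDS}. We know of no earlier estimates of this kind for general extensions or for $n=3$.

Our results differ from the January 2025 version of \cite{DYZ} at two points. The $L^4_tL^{4,\infty}_x$ estimate in Remark 1.1 there fails, by Theorem \ref{th:sing}. Also, the kernel in Proposition 3.2 there is diagonal, whereas the flow has off-diagonal entries, as noted for the Aharonov--Bohm field in \cite{CDYZ2}. We therefore do not use the estimates of \cite{DYZ}.

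Several tools are borrowed. The boundary conditions go back to \cite{Chou,Ger}, and we handle them by Weyl--Titchmarsh theory \cite{BHS}. Boundary conditions on a string in $3+1$ dimensions appear in \cite{Sit}, and the travelling waves above are analogous to the surface states of Weyl fermions \cite{Wit}. The summation of the regular modes follows the method used for scalar equations on cones and with Aharonov--Bohm fields \cite{CT,Ford,BFM,FZZ,GWXZ,DYZ}. The transfer of estimates by Hankel transplantation is an idea of \cite{BPST}. It was applied in \cite{DGZ} to the Friedrichs and Krein extensions of the scalar Aharonov--Bohm operator, where a similar threshold in $q$ appears. The main new points are Proposition \ref{prop:spec}, which controls the spectral density uniformly in the boundary condition, and the classification in Theorem \ref{th:full}.

Section \ref{sec:sa} describes the extensions and their bound states. Section \ref{sec:prop} represents the propagator. Theorem \ref{th:disp} is proved in Section \ref{sec:disp}, and the other theorems in Section \ref{sec:stri}.

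\section{Self-adjoint extensions}\label{sec:sa}

For $\beta>-1$ the Hankel transform $\HH_\beta g(\rho)=\int_0^\infty J_\beta(\rho r)g(r)\,r\,dr$ is a unitary involution of $L^2(r\,dr)$ \cite{DR}. Standard facts on Bessel functions are taken from \cite[Chapter 10]{DLMF}.

For $n=3$ we take the Fourier transform in $z$, so that $M=m\tau_1+\zeta\tau_3$. We define $\D_\Lambda$ as the direct integral over $\zeta$ of the operators constructed below. For $n=2$ all integrations in $z$ and $\zeta$ are to be omitted. In both cases $M$ is a real symmetric matrix with $M^2=\mu^2$, and it enters as a bounded perturbation of $D$.

\subsection{The regular modes}
On a mode with $A=\kappa$, the equation $Df=0$ has the solutions $(r^{-1/2-\kappa},0)$ and $(0,r^{-1/2+\kappa})$. If $|\kappa|\ge\frac12$, both $0$ and $\infty$ are in the limit point case, so $D$ is essentially self-adjoint. With $\beta_\pm=|\kappa\pm\frac12|$, the recurrence relations for $J_\beta$ show that its closure is
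\begin{equation}\label{regD}
\sgn\kappa\begin{pmatrix}0&\HH_{\beta_+}\rho\,\HH_{\beta_-}\\ \HH_{\beta_-}\rho\,\HH_{\beta_+}&0\end{pmatrix}.
\end{equation}
Hence $\Pi P_\perp=P_\perp$. On $\Ran P_\perp$ we have $\Omega^2=D^2-\partial_z^2$, and $D^2$ acts on each mode as $\diag(\HH_{\beta_+}\rho^2\HH_{\beta_+},\HH_{\beta_-}\rho^2\HH_{\beta_-})$.

\subsection{The singular modes}
On $L^2(r\,dr;\V\oplus\V)$ the operator is
\[
d=\begin{pmatrix}M&-(\partial_r+\frac{1-\nu}r)\\ \partial_r+\frac\nu r&-M\end{pmatrix},\qquad M\nu=\nu M .
\]
If $f$ and $df$ are in $L^2$, then $(r^\nu f_1)'$ and $(r^{1-\nu}f_2)'$ are integrable near $0$, by Cauchy--Schwarz and $0<\nu<1$. So $\bv f$ exists, and it can take any value. Infinity is in the limit point case, and Green's formula reads
\[
\langle df,\tilde f\rangle-\langle f,d\tilde f\rangle=\langle b,\tilde a\rangle-\langle a,\tilde b\rangle .
\]
The self-adjoint extensions $d_\Lambda$ therefore correspond to the Lagrangian subspaces for this form. These are exactly the subspaces \eqref{Lambda}, see \cite{BHS}.

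Let $w\in\C\setminus\{E\in\R:|E|\ge\mu\}$ and $\ell=\sqrt{\mu^2-w^2}$, $\operatorname{Re}\ell>0$. The $L^2$ solutions of $df=wf$ are
\[
f=\big(K_\nu(\ell r)x,\ K_{1-\nu}(\ell r)\ell^{-1}(w-M)x\big),\qquad x\in\V .
\]
Since $K_\nu(y)\sim\frac12\Gamma(\nu)(2/y)^\nu$ as $y\to0$, their boundary values form the graph $b=Q(w)a$ of
\begin{equation}\label{Q}
Q(w)=c_\nu\ell^{2\nu-2}(w-M),\qquad c_\nu=2^{1-2\nu}\Gamma(1-\nu)/\Gamma(\nu)>0 .
\end{equation}
Thus $w$ is an eigenvalue of $d_\Lambda$ exactly when $S(w)=\Theta-P_VQ(w)|_V$ is singular.

\subsection{Bound states}

\begin{proposition}\label{prop:gap}
The operator $d_\Lambda$ has at most $\dim V$ eigenvalues in $(-\mu,\mu)$, counted with multiplicity, and none at $\pm\mu$. It has no eigenvalue in $(-\mu,\mu)$ if and only if
\begin{equation}\label{nogap}
MV\subset V\qquad\text{and}\qquad \Theta M+M\Theta\ge0\ \text{ on }V .
\end{equation}
\end{proposition}

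\begin{proof}
For $E=\pm\mu$ the solution with boundary value $(a,b)$ is
\[
f_1=r^{-\nu}a+\frac{r^\nu}{2\nu}(E+M)b,\qquad f_2=r^{\nu-1}b-\frac{r^{1-\nu}}{2(1-\nu)}(E-M)a .
\]
It is square integrable at infinity only if $a=b=0$. The rest is trivial if $\mu=0$, so let $\mu>0$.

Put $\V_\pm=\ker(M\mp\mu)$ and $V_\pm=V\cap\V_\pm$. For $|E|<\mu$,
\begin{equation}\label{Qgap}
Q(E)=\mp c_\nu(\mu\mp E)^{\nu}(\mu\pm E)^{\nu-1}\qquad\text{on }\V_\pm .
\end{equation}
So the Hermitian matrix $S(E)$ is strictly decreasing, and each of its $\dim V$ eigenvalues vanishes at most once.

Condition \eqref{nogap} says that $V=V_+\oplus V_-$ and that the form $\pm\Theta$ is nonnegative on $V_\pm$. In that case \eqref{Qgap} shows that the form $S(E)$ is positive definite on $V_+$ and negative definite on $V_-$. Hence it is nonsingular.

Conversely, suppose that $S(E)$ is nonsingular for all $|E|<\mu$. Then its signature $(n_+,n_-)$ is constant. Choose $E_j\uparrow\mu$ and $n_+$-dimensional subspaces of $V$ on which $S(E_j)>0$. Along a subsequence they converge to a subspace $Z_+$. A unit vector $x\in Z_+$ is a limit of unit vectors $x_j$ with
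\[
\langle Q(E_j)x_j,x_j\rangle<\langle\Theta x_j,x_j\rangle\le\|\Theta\| .
\]
By \eqref{Qgap}, $Q(E_j)\to+\infty$ on $\V_-$ and $Q(E_j)\to0$ on $\V_+$. It follows that $x\in V_+$ and $\langle\Theta x,x\rangle\ge0$. Letting $E_j\downarrow-\mu$ gives in the same way an $n_-$-dimensional subspace $Z_-\subset V_-$ on which $\Theta\le0$. Since $n_++n_-=\dim V$, we get $Z_\pm=V_\pm$ and \eqref{nogap}.
\end{proof}

\section{The Hankel transform and the Dirac propagator}\label{sec:prop}

\subsection{The generalized eigenfunctions}
Let $\Phi(r,w)$ be the matrix which sends $(a,b)$ to the solution of $df=wf$ with that boundary value. With $\rho^2=w^2-\mu^2$, the recurrence relations give
\begin{equation}\label{Phi}
\Phi(r,w)\binom ab=\begin{pmatrix}J_{-\nu}(\rho r)g_0a+J_\nu(\rho r)\rho^{-1}(w+M)g_1b\\[2pt]
J_{\nu-1}(\rho r)g_1b-J_{1-\nu}(\rho r)\rho^{-1}(w-M)g_0a\end{pmatrix},
\end{equation}
where $g_0=\Gamma(1-\nu)(\rho/2)^\nu$ and $g_1=\Gamma(\nu)(\rho/2)^{1-\nu}$. It is entire in $w$. Let $\mathcal N\subset(-1,1)$ be the finite set of the numbers $\pm\frac12\pm\kappa_k$, with $k$ singular. For $\rho>0$, $\epsilon=\pm1$ and $E=\epsilon\sqrt{\rho^2+\mu^2}$, we collect terms and write
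\[
\Phi(r,E)=\sum_{\beta\in\mathcal N}J_\beta(\rho r)\Phi_\beta,
\]
with real matrices $\Phi_\beta$ independent of $r$.

\begin{proposition}\label{prop:spec}
The spectrum of $d_\Lambda$ in $(-\mu,\mu)$ consists of eigenvalues. There are matrices $B^\epsilon_{\beta\beta'}(\rho,\zeta)$, smooth for $\rho>0$, such that
\begin{equation}\label{spec}
F(d_\Lambda)=\sum_{\epsilon=\pm1}\ \sum_{\beta,\beta'\in\mathcal N}\HH_\beta\,F\big(\epsilon\sqrt{\rho^2+\mu^2}\big)B^\epsilon_{\beta\beta'}\,\HH_{\beta'}
\end{equation}
for every bounded Borel function $F$ vanishing on $[-\mu,\mu]$. The $(i,j)$ block of $B^\epsilon_{\beta\beta'}$, $i,j\in\{1,2\}$, vanishes unless $\beta\ge-\delta_i$ and $\beta'\ge-\delta_j$. Moreover, for $l\ge0$ and $\rho>0$,
\begin{equation}\label{symb}
\sup_\zeta\big|(\rho\partial_\rho)^lB^\epsilon_{\beta\beta'}\big|\le C_l,\qquad
\int_\R\big|\partial_\zeta(\rho\partial_\rho)^lB^\epsilon_{\beta\beta'}\big|\,d\zeta\le C_l ,
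\end{equation}
the second bound referring to $n=3$. The constants do not depend on $\Lambda$ or $m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the resolvent.} Let $\mathcal J(a,b)=(-b,a)$. Then $d$ is the sum of $\mathcal J(\partial_r+\frac1{2r})$ and a Hermitian matrix. So $r\Phi(r,\bar w)^*\mathcal J\Phi(r,w)$ is constant in $r$, and equals $\mathcal J$. For $f\in C_c^\infty$ and nonreal $w$, variation of constants gives $(d_\Lambda-w)^{-1}f=\Phi(r,w)c(r)$ with
\[
c(r)=c(0)-\mathcal J\int_0^r\Phi(r',\bar w)^*f(r')\,r'dr' .
\]
Here $c(0)\in\Lambda$, and $c(\infty)$ lies in the graph of $Q(w)$. Put $\hat f(w)=\int_0^\infty\Phi(r,\bar w)^*f\,r\,dr$. Solving these two linear conditions gives $c(0)=\mathbf G(w)\hat f(w)$, where
\[
\mathbf G=\begin{pmatrix}G&GQ\\ I+QG&Q+QGQ\end{pmatrix},\qquad G(w)=S(w)^{-1}P_V .
\]
In particular $\Ran\mathbf G\subset\Lambda$. For $f,g\in C_c^\infty$ we obtain
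\begin{equation}\label{res}
\langle(d_\Lambda-w)^{-1}f,g\rangle=\langle\mathbf G(w)\hat f(w),\hat g(\bar w)\rangle+\text{an entire function of }w .
\end{equation}
The matrix $\mathbf G$ is holomorphic near each point of $(-\mu,\mu)$ which is not an eigenvalue. This proves the first assertion.

\emph{Step 2: limits on the real axis.} As $w\to E\pm i0$, with $E=\epsilon\sqrt{\rho^2+\mu^2}$, we have $\ell\to\mp i\epsilon\rho$. So $Q(w)$ tends to
\[
Q_\pm=\epsilon e^{\pm i\epsilon\pi(1-\nu)}\,c_\nu\rho^{2\nu-2}\cdot\epsilon(E-M).
\]
We fix $\zeta$ and $\epsilon$, and continue $E$, $Q_\pm$ and $\Phi_\beta$ holomorphically to a sector $|\arg\rho|<\vartheta<\pi/4$. The eigenvalues of $\epsilon(E\pm M)$ are among $\epsilon E+\mu$ and $\epsilon E-\mu=\rho^2/(\epsilon E+\mu)$. They have modulus at most $2|E|$ and argument in $[-3\vartheta,3\vartheta]$. The matrices $Q_\pm$ are normal, with common modulus
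\[
Y=c_\nu|\rho|^{2\nu-2}|E-M| .
\]
Since $\operatorname{Im}\big(\epsilon e^{\pm i\epsilon\pi(1-\nu)}\big)=\pm\sin\pi\nu$, we can choose $\vartheta,c>0$, depending only on $\nu$, so that $\pm\operatorname{Im}Q_\pm\ge cY$ in the sector.

Suppose $x\in V$ and $\Theta x-P_VQ_\pm x=P_Vy$. Pair with $x$ and take imaginary parts. The term containing $\Theta$ drops out, and
\[
c\,|Y^{1/2}x|^2\le|\langle y,x\rangle|\le|Y^{-1/2}y|\,|Y^{1/2}x| .
\]
Thus the matrices $G_\pm$ and $\mathbf G_\pm$ formed with $Q_\pm$ exist and are holomorphic in the sector, and $\|Y^{1/2}G_\pm Y^{1/2}\|\le1/c$. Put $\mathbf Y=\diag(Y^{-1/2},Y^{1/2})$. As $Y^{-1/2}Q_\pm Y^{-1/2}$ is unitary,
\begin{equation}\label{Gbound}
\|\mathbf Y^{-1}\mathbf G_\pm\mathbf Y^{-1}\|\le C .
\end{equation}
Next, $|E-M|\,|E+M|=|\rho|^2$ gives $|g_0|^2Y^{-1}\simeq|E+M|$ and $|g_1|^2Y\simeq|E-M|$. By \eqref{Phi}, each of the four coefficients in $\Phi\mathbf Y$ therefore has size $|E\pm M|^{1/2}$, so
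\begin{equation}\label{Phibound}
\|\Phi_\beta\mathbf Y\|\le C|E|^{1/2}.
\end{equation}

\emph{Step 3: Stone's formula.} By \eqref{res}, the spectral measure on $\{|E|>\mu\}$ is $\Phi(r,E)\mathbf R\,\Phi(r',E)^*dE$, where $\mathbf R=(\mathbf G_+-\mathbf G_-)/2\pi i$. Since $|dE|=\rho\,d\rho/|E|$, we get \eqref{spec} with
\[
B^\epsilon_{\beta\beta'}=(\epsilon E)^{-1}\Phi_\beta\,\mathbf R\,\Phi_{\beta'}^T .
\]
By \eqref{Gbound} and \eqref{Phibound}, this function is holomorphic and bounded in the sector. Cauchy's estimates give the first bound in \eqref{symb}.

For $\rho>0$ the matrix $\mathbf R$ is Hermitian, because $Q_-=Q_+^*$, and its range lies in $\Lambda$. In \eqref{Phi}, the only negative order in the upper component of the $k$-th mode is $-\frac12-\kappa_k$, and its coefficient is a multiple of $a_k$. In the lower component it is $-\frac12+\kappa_k$, with coefficient a multiple of $b_k$. This gives the vanishing of the blocks.

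\emph{Step 4: variation in $\zeta$.} By Cramer's rule, the entries of $B^\epsilon_{\beta\beta'}$ are rational functions of $E$, $\zeta$, $\rho$ and the powers $\rho^{1/2+\kappa_k}$, of degree bounded in terms of $N$. Since $\rho\partial_\rho E=\rho^2/E$, the same holds for $(\rho\partial_\rho)^lB^\epsilon_{\beta\beta'}$, with degree bounded in terms of $N$ and $l$. Fix $\rho>0$ and substitute
\[
\zeta=\tfrac12\omega(\rho)(v-v^{-1}),\qquad E=\tfrac12\epsilon\,\omega(\rho)(v+v^{-1}),\qquad v>0 .
\]
The real and imaginary parts of each entry become rational functions of $v$ of bounded degree. They have a bounded number of intervals of monotonicity, so their variation is at most a constant times their supremum.
\end{proof}

\subsection{The propagator on the singular modes}

We use two known results.

\emph{Transplantation} \cite[Corollary 1.4]{Stem}. If $\beta>-1$, $1<q<\infty$ and $-\beta<2/q$, then $T_\beta=\HH_\beta\HH_0$ is bounded on $L^q(r\,dr)$. We let $T_\beta$ act in the variable $r$ only, so it is also bounded on $L^q(r\,dr\,dz)$.

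\emph{The Marcinkiewicz theorem} \cite[Chapter IV, Theorem $6'$]{Stein}. Let a bounded symbol be smooth off the coordinate hyperplanes. Suppose that for each set of distinct variables, its mixed derivative in these variables has uniformly bounded absolute integrals over their dyadic rectangles, the other variables being fixed. Then it is an $L^q$ multiplier for $1<q<\infty$.

Let $\mathbb B^\epsilon_{\beta\beta'}$ be the Fourier multiplier on $\R^n$ with symbol $B^\epsilon_{\beta\beta'}(|(\xi_1,\xi_2)|,\xi_3)$. The Marcinkiewicz condition follows from \eqref{symb}, by integrating first in $\xi_3$ and using $\rho\ge|\xi_1|,|\xi_2|$. So $\mathbb B^\epsilon_{\beta\beta'}$ is bounded on $L^q(\R^n)$ for $1<q<\infty$.

We regard functions of $(r,z)$ as axially symmetric functions on $\R^n$. On these, the transverse Fourier transform is $\HH_0$. Hence \eqref{spec} becomes
\begin{equation}\label{transfer}
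F(\D_\Lambda)\Pi P_0=\sum_{\epsilon=\pm1}\ \sum_{\beta,\beta'\ge-\delta}T_\beta\;F\big(\epsilon\,\omega(|\nabla|)\big)\,\mathbb B^\epsilon_{\beta\beta'}\;T_{\beta'}^*P_0 .
\end{equation}
If $2\le q<q_\Lambda$, every $T_\beta$ in this sum is bounded on $L^q$, and every $T_{\beta'}^*$ on $L^{q'}$.

\subsection{The propagator on the regular modes}

\begin{proposition}\label{prop:reg}
Let $F\in C_c^\infty(0,\infty)$, and let $\mathcal K_F$ be the convolution kernel of $F(|\nabla|)$ on $\R^n$. Then, with $C$ depending only on $\sigma$ and $\alpha$,
\begin{gather*}
\|F(\Omega)P_\perp\|_{L^1\to L^\infty}\le C\|\mathcal K_F\|_{L^\infty},\\
\|DF(\Omega)P_\perp\|_{L^1\to L^\infty}+\|\partial_zF(\Omega)P_\perp\|_{L^1\to L^\infty}\le C\|\nabla\mathcal K_F\|_{L^\infty}.
\end{gather*}
\end{proposition}

\begin{proof}
For $0<a\le1$, let $P^a$ be $P_\perp$ with the $k$-th mode multiplied by $e^{-a|k|/\sigma}$. Since $P^a\to P_\perp$ strongly as $a\to0$, it suffices to prove the bounds for $P^a$, uniformly in $a$.

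Let $\operatorname{Re}h>0$ and $x=rr'/2h$. By Weber's formula \cite[10.22.67]{DLMF}, the kernel of $e^{-hD^2}P^a$ on $X_2$ is
\[
\frac{e^{-(r^2+r'^2)/4h}}{4\pi\sigma h}\diag(S_+,S_-),\qquad
S_\pm=\sum_{|\kappa_k|\ge1/2}e_k\,I_{|\kappa_k\pm1/2|}(x),
\]
where $e_k=e^{-a|k|/\sigma-ik(\theta-\theta')/\sigma}$. For $|\kappa|\ge\frac12$ we have $(\partial_x+\frac{1/2\pm\kappa}x)I_{\beta_\pm}=I_{\beta_\mp}$. So the two off-diagonal entries of the kernel of $De^{-hD^2}P^a$ are
\begin{equation}\label{off}
\pm\frac{e^{-(r^2+r'^2)/4h}}{4\pi\sigma h}\cdot\frac{r'S_\mp-rS_\pm}{2h}.
\end{equation}
Schl\"afli's formula \cite[10.32.4]{DLMF} states that
\[
I_\beta(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{x\cos\phi+i\beta\phi}d\phi-\frac{\sin\pi\beta}\pi\int_0^\infty e^{-x\cosh y-\beta y}dy ,
\]
and the first integral is even in $\beta$. Hence
\[
S_\pm=\int_{-\pi}^\pi e^{x\cos\phi\pm i\phi/2}\mathcal A(\phi)\,d\phi+\int_0^\infty e^{-x\cosh y}\mathcal A_\pm(y)\,dy,
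\]
where, summing over the regular modes,
\[
\mathcal A(\phi)=\frac1{2\pi}\sum e_ke^{i\kappa_k\phi},\qquad
\mathcal A_\pm(y)=-\frac1\pi\sum e_k\sin(\pi\beta_\pm)e^{-\beta_\pm y}.
\]

We claim that $\|\mathcal A\|_{L^1(-\pi,\pi)}+\|\mathcal A_\pm\|_{L^1(0,\infty)}\le C$, uniformly in $a,\theta,\theta'$. Up to a factor of constant modulus, $\mathcal A$ is a Poisson kernel with $N$ terms removed, which gives its bound. Since $|\sin\pi\beta|\le\pi\beta$, we have $\int_1^\infty|\mathcal A_\pm|\,dy\le\sum e^{-\beta_\pm}\le C$.

Now let $0<y\le1$. We have $\sin\pi\beta_\pm=\pm\sgn(\kappa_k)\cos\pi\kappa_k$ and $\beta_\pm=|k|/\sigma+O(1)$. Also $\sgn\kappa_k=\sgn k$ for all but finitely many $k$, and $y\sum_k e^{-|k|y/\sigma}\le C$. Therefore
\[
\mathcal A_\pm(y)=\mp\frac1\pi\sum_{k\in\Z}\sgn(k)\cos(\pi\kappa_k)\,e_k\,e^{-|k|y/\sigma}+O(1).
\]
Writing the cosine as a sum of exponentials, we obtain two conjugate Poisson kernels
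\[
\sum_k\sgn(k)e^{ik\psi-|k|v}=\frac{i\sin\psi}{\cosh v-\cos\psi},\qquad v=\frac{y+a}\sigma,\quad\psi=\frac{\pm\pi-\theta+\theta'}\sigma .
\]
Their absolute integrals over $v>0$ are at most $\pi$. This proves the claim.

Let $p_h(R)=(4\pi h)^{-1}e^{-R^2/4h}$. In the $\phi$-integral the Gaussian factors combine to $p_h(R)$ with $R=|re^{i\phi/2}-r'e^{-i\phi/2}|$. In the $y$-integral they combine to $p_h(R)$ with $R=(r^2+r'^2+2rr'\cosh y)^{1/2}\ge r+r'$. In \eqref{off} the amplitudes are thus bounded by $R|\mathcal A|$ and $R(|\mathcal A_+|+|\mathcal A_-|)$, and $p_h'(R)=-\frac R{2h}p_h(R)$. So the entries of the kernels of $e^{-hD^2}P^a$ and $De^{-hD^2}P^a$ have the respective forms
\[
\int_{[0,\infty)} p_h(R)\,d\mathfrak m(R),\qquad \int_{[0,\infty)} p_h'(R)\,d\mathfrak m'(R).
\]
The measures $\mathfrak m,\mathfrak m'$ do not depend on $h$, and their total variation is at most $C$. For $n=3$ we multiply by the heat kernel in $z-z'$. This replaces $p_h(R)$ by the heat kernel of $\R^3$ at the point $(R,0,z-z')$.

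Finally, $u\mapsto e^uF(\sqrt u)$ is a test function, so $F(\lambda)=\int_\R e^{-(1+iv)\lambda^2}g(v)\,dv$ with $g$ Schwartz. We integrate the formulas above, with $h=1+iv$, against $g$. Fubini's theorem applies, because the Euclidean heat kernel and its gradient are uniformly bounded on $\operatorname{Re}h=1$. The heat kernel is replaced by $\mathcal K_F$, and the bounds follow.
\end{proof}

\section{Localized dispersive estimates}\label{sec:disp}

\subsection{The free estimate}
Fix a compact interval $I\subset(0,\infty)$ containing the support of $\varphi$, and put $\psi(\rho)=\pm t\,\omega(\lambda\rho)$. On $I$ we have $|\psi'|\simeq t_1$, $|\psi''|\simeq t_2$ and $|\psi'''|\lesssim t_2\le t_1$. For $\chi\in C^2_c(I)$ and $R\in\R$, van der Corput's lemma and two integrations by parts give respectively
\begin{equation}\label{osc}
\Big|\int e^{-i\psi(\rho)+iR\rho}\chi(\rho)\,d\rho\Big|\le C\|\chi\|_{C^2}\cdot
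\begin{cases}(1+t_2)^{-1/2}&\text{for all }R,\\ (1+t_1)^{-2}&\text{if }|R|\le ct_1.\end{cases}
\end{equation}
The Fourier transform of the measure on the unit sphere of $\R^n$ is a sum of $e^{\pm i|x|}$ times symbols of order $-\frac{n-1}2$. Using the second case of \eqref{osc} when $\lambda|x|\le ct_1$, and the first otherwise, we recover the classical bound
\begin{equation}\label{free}
\big\|e^{\mp it\omega(|\nabla|)}\chi(|\nabla|/\lambda)\big\|_{L^1(\R^n)\to L^\infty(\R^n)}\le C\|\chi\|_{C^2}\,\E(\lambda,t).
\end{equation}

\subsection{Proof of Theorem \ref{th:disp} (i) and (ii)}
We have
\[
U_\lambda(t)P_\perp=\frac12\sum_{\epsilon=\pm1}\Big(1+\epsilon\frac{\D_\Lambda}{\omega(\Omega)}\Big)e^{-i\epsilon t\omega(\Omega)}\varphi(\Omega/\lambda)P_\perp .
\]
The functions $\chi(\rho)=\varphi(\rho)\omega(\lambda)/\omega(\lambda\rho)$ are bounded in $C^2$. At frequency $\lambda$, Bernstein's inequality gives $\|\nabla\mathcal K_F\|_{L^\infty}\le C\lambda\|\mathcal K_F\|_{L^\infty}$, and $\lambda+m\le2\omega(\lambda)$. So (i) follows from Proposition \ref{prop:reg} and \eqref{free}.

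Interpolation with the $L^2$ bound gives (ii) for $U_\lambda(t)P_\perp$. For $U_\lambda(t)P_0$ we use \eqref{transfer}. There $\mathbb B^\epsilon_{\beta\beta'}T_{\beta'}^*$ is bounded on $L^{q'}$ and $T_\beta$ on $L^q$. The remaining factor $e^{-i\epsilon t\omega(|\nabla|)}\varphi(|\nabla|/\lambda)$ maps $L^{q'}$ to $L^q$ with norm at most $C\E^{1-2/q}$, by \eqref{free}.

\subsection{Proof of Theorem \ref{th:disp} (iii)}\label{sub:packets}
Choose $\mathbf v\in\Lambda$ for which a component $a_k$ or $b_k$ realizing the maximum $\delta$ is nonzero. For $g\in C_c^\infty(\{(E,\zeta):|E|>\mu\})$ put
\begin{equation}\label{packet}
f_g=\iint e^{i\zeta z}\,\Phi(r,E)\mathbf v\;g(E,\zeta)\,dE\,d\zeta .
\end{equation}
This is a finite sum of Hankel--Fourier transforms of test functions. It decays rapidly at infinity and is $O(r^{-\delta})$ at the axis, so it lies in $L^1\cap L^2$. Also $\|f_g\|_{L^2}\le C\|g\|_{L^2}$ for $g$ supported in a fixed compact set.

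For each $\zeta$, the fibre of $f_g$ satisfies the boundary condition, and $d_\Lambda$ acts on it by multiplying $g$ by $E$. Polynomial approximation then gives $\Pi f_g=f_g$ and $F(\D_\Lambda)f_g=f_{Fg}$ for smooth $F$.

As $r\to0$, the chosen component of $r^\delta f_g$ converges, uniformly in $z$, to a nonzero multiple of $\iint e^{i\zeta z}g\,dE\,d\zeta$. Consequently
\begin{equation}\label{notLq}
\iint g\,dE\,d\zeta\ne0\quad\Longrightarrow\quad
f_g\notin L^q\ \text{ for }q\ge q_\Lambda,\quad f_g\notin L^{q,\infty}\ \text{ for }q>q_\Lambda .
\end{equation}
Now $U_\lambda(t)f_g=f_{\tilde g}$ with $\tilde g=e^{-itE}\varphi(\sqrt{E^2-m^2}/\lambda)g$. We can choose $g$ so that $\tilde g$ has nonzero integral. This proves (iii).

\subsection{Proof of Theorem \ref{th:disp} (iv)}
By (i), it suffices to prove the weighted bound for $U_\lambda(t)P_0$. By \eqref{spec}, the $(i,j)$ block of its kernel is a finite sum of integrals
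\[
\lambda^2\int e^{-i\psi(\rho)}\varphi(\rho)B^\epsilon_{\beta\beta'}(\lambda\rho,0)J_\beta(\lambda r\rho)J_{\beta'}(\lambda r'\rho)\,\rho\,d\rho,
\]
with $\beta\ge-\delta_i$ and $\beta'\ge-\delta_j$. Write $J_\beta(x)=\sum_\pm e^{\pm ix}j_\pm(x)$, where
\[
|(x\partial_x)^lj_\pm(x)|\le C_l(1+x^{-\delta_i})(1+x)^{-1/2},
\]
and similarly for $J_{\beta'}$. By \eqref{symb}, after multiplication by the weights we have integrals as in \eqref{osc}, with $R=\lambda(\pm r\pm r')$ and $\|\chi\|_{C^2}\le C(1+\lambda r+\lambda r')^{-1/2}$. We use the second case of \eqref{osc} if $\lambda(r+r')\le ct_1$, and the first otherwise. This gives the weighted bound.

Now let $q=q_\Lambda$, and write $U=U_\lambda(t)$, $W=W_\lambda$. Let $\chi_0$ and $\chi_1$ be the indicators of $\{\lambda r\le1\}$ and $\{\lambda r>1\}$. Then $\chi_1W^{-1}$ is bounded and $\|\chi_0W^{-1}\|_{L^{q,\infty}}\le C\lambda^{-2/q}$. We estimate the four pieces of $U$.
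\begin{itemize}
\item For $\chi_1U\chi_1$, interpolate the $L^1\to L^\infty$ and $L^2\to L^2$ bounds.
\item For $\chi_0U\chi_0$, the weighted bound and H\"older's inequality in Lorentz spaces give the norm $C\lambda^{-4/q}\E\le C\E^{1-2/q}$.
\item The operator $WU\chi_1$ maps $L^1\to L^\infty$ with norm $C\E$. It maps $L^2\to L^\infty$ with norm $C\lambda$, by $TT^*$ and the weighted bound at $t=0$. So it maps $L^{q'}\to L^\infty$ with norm $C\lambda^{2/q}\E^{1-2/q}$. Multiplying by $\chi_0W^{-1}$ gives the bound for $\chi_0U\chi_1$.
\item The bound for $\chi_1U\chi_0$ follows by duality. \qed
\end{itemize}

\begin{remark}\rm
For frequency localized data the weight on the right can be removed, as in \cite[Theorem 1.1]{DYZ}. Indeed, let $f=\varphi(\Omega/\lambda)f\in L^1\cap L^2$. Then (iv) with $t=0$ gives $|Wf|\le C\lambda^2\|W^{-1}f\|_{L^1}$. Since $\delta<1$, the region $\{\lambda r<c\}$ contributes at most half of $\|W^{-1}f\|_{L^1}$ when $c$ is small. Hence $\|W^{-1}f\|_{L^1}\le C\|f\|_{L^1}$.
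\end{remark}

\section{Strichartz estimates}\label{sec:stri}

\subsection{Proof of Theorem \ref{th:stri}}

The following lemma is standard; see \cite{MNO} for the massive endpoint in $\R^3$. We sum the frequencies by Littlewood--Paley theory in time, so that no square function estimate on the cone is needed.

\begin{lemma}\label{lem:KG}
Let $L$ be either $|\nabla|$ on $L^2(\R^n)$, or $\Omega$ on $\Ran P_\perp$. Under \eqref{adm},
\[
\|e^{\mp it\omega(L)}f\|_{L^pL^q}\le C\|\omega(L)^sf\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{free} and Proposition \ref{prop:reg}, $e^{\mp it\omega(L)}\chi(L/\lambda)$ maps $L^1$ to $L^\infty$ with norm at most $C_\chi\E$, for each $\chi\in C_c^\infty(0,\infty)$. In particular $\|\chi(L/\lambda)\|_{L^2\to L^q}\le C\lambda^{n\eta}$ for all $q\ge2$. Real interpolation between two values of $q$ gives $\|f\|_{L^q}\le C\|L^{n\eta}f\|_{L^2}$ for $2\le q<\infty$. This is the case $p=\infty$.

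Let $p<\infty$ and $\varkappa=1/(p\eta)$. Then $\varkappa\le\frac n2$, and $\varkappa\le\frac{n-1}2$ if $m=0$. Therefore $\E\le C_0|t|^{-\varkappa}$, where
\[
C_0=\lambda^{n-2\varkappa}\omega(\lambda)^\varkappa\big(\omega(\lambda)/m\big)^{(2\varkappa-n+1)_+},
\]
and the last factor is absent if $m=0$. The Keel--Tao theorem \cite{KT} states that $\|U(t)\|_{L^2\to L^2}\lesssim1$ and $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim C_0|t-t'|^{-\varkappa}$ imply $\|U(t)f\|_{L^pL^q}\lesssim C_0^\eta\|f\|_{L^2}$, when $1/p=\varkappa\eta$, $p\ge2$ and $q<\infty$. By \eqref{adm}, $C_0^\eta\le C\omega(\lambda)^s$. This proves the lemma for data localized at $L\simeq\lambda$.

By density we may assume that $f$ has spectral support compact in $(0,\infty)$. Put $v=e^{\mp it(\omega(L)-m)}f$, and let $\Delta_j$ be the Littlewood--Paley projections in $t$. Then $\Delta_jv$ is the solution whose data are localized to $\omega(L)-m\simeq2^j$. Since $\omega(\lambda)-m=\lambda^2/(\omega(\lambda)+m)$, this is a region $L\simeq\lambda_j$. The mixed norm Littlewood--Paley inequality \cite{BCP} and Minkowski's inequality give, for $2\le p,q<\infty$,
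\[
\|v\|_{L^pL^q}\lesssim\Big\|\Big(\sum_j|\Delta_jv|^2\Big)^{1/2}\Big\|_{L^pL^q}
\le\Big(\sum_j\|\Delta_jv\|_{L^pL^q}^2\Big)^{1/2}\lesssim\|\omega(L)^sf\|_{L^2}.\qedhere
\]
\end{proof}

\emph{Sufficiency.} Split $P_\perp f$ into its positive and negative energy parts. They are orthogonal and evolve by $e^{\mp it\omega(\Omega)}$, so Lemma \ref{lem:KG} applies. For the singular part, put $g=|\D_\Lambda|^s\Pi P_0f$. For $f$ with spectral support compact in $\R\setminus\{0\}$, \eqref{transfer} gives
\begin{equation}\label{u0}
e^{-it\D_\Lambda}\Pi P_0f=\sum_{\epsilon=\pm1}\sum_{\beta\ge-\delta}T_\beta\,e^{-i\epsilon t\omega(|\nabla|)}\omega(|\nabla|)^{-s}g^\epsilon_\beta,
\qquad g^\epsilon_\beta=\sum_{\beta'}\mathbb B^\epsilon_{\beta\beta'}T^*_{\beta'}g .
\end{equation}
Here $\|g^\epsilon_\beta\|_{L^2}\le C\|g\|_{L^2}$, and $T_\beta$ is bounded on $L^q$ because $q<q_\Lambda$. So \eqref{stri} follows from the Euclidean case of Lemma \ref{lem:KG} and density.

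\emph{Necessity of $q<q_\Lambda$.} Take $0\ne g\ge0$ in \eqref{packet}. If $q\ge q_\Lambda$, then \eqref{notLq} shows that $e^{-it\D_\Lambda}f_g\notin L^q$ for all small $|t|$.

\emph{Necessity of \eqref{adm}.} Let $v$ solve the flat Dirac equation with $C_c^\infty$ data. Translate it to a large distance $R$ from the axis, and carry it to $X_n$ by \eqref{gauge}. For $|t|\le cR$ we obtain a smooth, compactly supported solution $u_R$ away from the axis. By uniqueness, $u_R(t)=e^{-it\D_\Lambda}u_R(0)$.

The spectral measures of $u_R(0)$ and $v(0)$ thus have the same Fourier transform on $[-cR,cR]$. So they have the same moments, and the first converges weakly to the second. Hence $\||\D_\Lambda|^su_R(0)\|_{L^2}$ converges to the corresponding flat norm of $v(0)$.

For bounded $t$, $P_0u_R(t)$ is $O(1/R)$ and is supported in a set of measure $O(R)$. It therefore tends to $0$ in $L^q$. Applying \eqref{stri} to $P_\perp u_R(0)\in\Ran\Pi$ and letting $R\to\infty$, we obtain the same estimate in Minkowski space.

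There the necessity of \eqref{adm} is classical. For $m=0$ it follows from scaling and the Knapp example. For $m>0$ one takes positive energy data whose Fourier transform is a bump function on one of three sets:
\begin{itemize}
\item a ball of radius $\lambda\to0$ about the origin, with time scale $\lambda^{-2}$, which gives $\frac2p\le n\eta$;
\item a ball of radius $\lambda\to\infty$, with time scale $\lambda^{-1}$, which gives $s\ge n\eta-\frac1p$;
\item the box $[\lambda,2\lambda]\times[-1,1]^{n-1}$ with $\lambda\to\infty$, with time scale $\lambda$, which gives $s\ge\eta+\frac1p$. \qed
\end{itemize}

\subsection{Proof of Theorem \ref{th:full}}
Theorem \ref{th:stri} gives (a)$\Rightarrow$(b). For (b)$\Rightarrow$(c), take $2<q<q_\Lambda$ and $\frac1p=\frac12-\frac1q$.

(c)$\Rightarrow$(a). Suppose $\Pi\ne I$. Choose $f\in\ker\Pi$ with $\|f\|_{L^2}=1$ and bounded support in $\zeta$. It has bounded spectral support. Let $u(t)=e^{-it\D_\Lambda}f$.

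By Propositions \ref{prop:gap} and \ref{prop:spec}, each fibre of $u(t)$ stays in a finite dimensional space. So its norm on $\{r>R\}$ tends to $0$ as $R\to\infty$, uniformly in $t$. By dominated convergence in $\zeta$, there is $R$ with $\|u(t)\|_{L^2(r>R)}\le\frac14$ for all $t$.

The fibres of $\D_\Lambda$ at $\zeta$ and $\zeta'$ differ by an operator of norm $|\zeta-\zeta'|$. Duhamel's formula therefore gives
\[
\|ze^{-it\D_\Lambda}g\|_{L^2}\le\|zg\|_{L^2}+|t|\,\|g\|_{L^2}.
\]
Approximating $f$ by such $g$, we get $\limsup_{t\to\infty}\|u(t)\|_{L^2(|z|>4t)}\le\frac14$. Thus, for large $t$, H\"older's inequality yields
\[
\tfrac14\le\|u(t)\|_{L^2(r\le R,\ |z|\le4t)}\le Ct^{\frac12-\frac1q}\|u(t)\|_{L^q}.
\]
If $\frac1p+\frac1q\ge\frac12$ and $p<\infty$, it follows that $u\notin L^pL^q$.

(a)$\Leftrightarrow$(d). The fibres depend continuously on $\zeta$ in the norm resolvent sense. So the set of $\zeta$ for which $d_\Lambda$ has spectrum in $(-\mu,\mu)$ is open. By Proposition \ref{prop:gap}, (a) holds if and only if \eqref{nogap} holds for $M=m\tau_1+\zeta\tau_3$ and every $\zeta\in\R$. Since $M$ is affine in $\zeta$, this is equivalent to \eqref{nogap} at $\zeta=0$ together with
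\[
\tau_3V\subset V,\qquad \Theta\tau_3+\tau_3\Theta=0 .
\]
By \eqref{Lambda}, the last two conditions say exactly that $\Sigma\Lambda=\Lambda$.

If (a) holds, then also $|\D_\Lambda|\ge m$, and we have (d). Conversely, assume (d). By continuity in $\zeta$, the fibre at $\zeta=0$ has no spectrum in $(-m,m)$. So \eqref{nogap} holds at $\zeta=0$, and (a) follows. \qed

\subsection{Proof of Theorem \ref{th:sing}}
Let $\frac1p+\frac1q<\frac12$. Radial functions on $\R^2$ satisfy
\[
\big\|e^{\mp it|\nabla|}|\nabla|^{-s}g\big\|_{L^pL^q}\le C\|g\|_{L^2}
\]
by \cite[Proposition 1.2]{SSW}. Together with \eqref{u0}, this proves the strong estimate for $q<q_\Lambda$.

For $q=q_\Lambda$, the same argument handles the terms of \eqref{u0} with $\beta>-\delta$. It remains to consider
\[
u=\int_0^\infty J_{-\delta}(\rho r)e^{-i\epsilon t\rho}h(\rho)\,\rho\,d\rho,\qquad
\|\rho^sh\|_{L^2(\rho\,d\rho)}\le C\big\||\D_\Lambda|^sP_0f\big\|_{L^2}.
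\]
The recurrence relation and Poisson's integral give
\[
J_{-\delta}(x)=-J_{2-\delta}(x)+c\,x^{-\delta}\int_{-1}^1(1-y^2)^{\frac12-\delta}e^{ixy}dy .
\]
The contribution of $J_{2-\delta}$ is estimated as before, since $T_{2-\delta}$ is bounded on $L^q$. The other term contributes
\[
c\,r^{-\delta}\int_{-1}^1(1-y^2)^{\frac12-\delta}\,\Psi(t-\epsilon ry)\,dy,\qquad
\Psi(t)=\int_0^\infty e^{-i\epsilon t\rho}\rho^{1-\delta}h(\rho)\,d\rho .
\]
As $\delta<1$, Cauchy--Schwarz bounds this by $Cr^{-\delta}(\mathcal M|\Psi|^2)^{1/2}(t)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Now $r^{-\delta}\in L^{q,\infty}$ and $2<p<\infty$. So the $L^pL^{q,\infty}$ norm is at most $C\|\Psi\|_{L^p}$. By Sobolev embedding in $t$,
\[
\|\Psi\|_{L^p}\le C\|\rho^{1-\delta-1/p}h\|_{L^2(\rho\,d\rho)},
\]
and $1-\delta-\frac1p=s$. This proves the weak estimate.

The restrictions on $q$ are necessary by \eqref{notLq}. Finally, take $g\ne0$ supported in $E>0$ in \eqref{packet}. The asymptotics of $J_\beta$ give, uniformly in $t$,
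\[
e^{-it\D_\Lambda}f_g=r^{-1/2}\big(\Psi_+(t-r)+\Psi_-(t+r)\big)+O(r^{-3/2}),\qquad r\ge1,
\]
with Schwartz functions $\Psi_\pm$. They do not both vanish, because for $0<\beta<1$ the leading terms of $J_\beta$ and $J_{-\beta}$ at infinity are linearly independent. So in at least one time direction, the solution has size $\gtrsim|t|^{-1/2}$ on an annulus of fixed width and radius about $|t|$. Its $L^{q,\infty}$ norm is then $\gtrsim|t|^{\frac1q-\frac12}$. This is not in $L^p_t$ if $\frac1p+\frac1q\ge\frac12$. \qed

\end{document}
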